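\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\refl}{ref}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\pd}{proj.dim}
\DeclareMathOperator{\gl}{gl.dim}
\DeclareMathOperator{\Ker}{Ker}
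\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}
\title[Maximal Modifications via a Self-Dual Complex]
{Maximal Modifications via a Self-Dual Complex, and Auslander--Reiten
Duality by Dimension Shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Iyama and Wemyss that, over a
three-dimensional normal Gorenstein ring, modifying and maximal modifying
modules correspond to reflexive partial tilting and tilting modules over any
maximal modification algebra. Both directions come from one observation: the
endomorphism complex of an approximation sequence is self-dual under the trace
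pairing. The observation holds in every dimension, and it removes the need for
Calabi--Yau algebras, singularity categories and derived equivalences in the
proof. We also obtain their Auslander--Reiten duality for one-dimensional
singular loci by dimension shifting along two families of short exact sequences.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and History}
Van den Bergh's noncommutative crepant resolutions (=NCCRs) \cite{V} are
endomorphism rings of reflexive modules that are Cohen--Macaulay (=CM) and have
finite global dimension. Many singularities have no NCCR, and so Iyama and
Wemyss \cite{IW} replaced finite global dimension by a maximality condition.
Their main theorem on the resulting modules \cite[1.19]{IW} describes them, in
dimension three, in terms of tilting theory. It implies that all maximal
modification algebras are derived equivalent. Our principal aim is to simplify
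the proof of this theorem.

For NCCRs the derived equivalence goes back to Iyama--Reiten \cite{IR}, and a
short proof is given in \cite{IW2}. That proof starts from finite global
dimension, which is not available here. The general argument in \cite{IW} has
three separate parts.
\begin{itemize}
\item[(a)] The kernel of an approximation is shown to be modifying, by chasing
finite length submodules through several cokernels \cite[4.9--4.11]{IW}.
\item[(b)] Self-extensions are shown to vanish, by localization and an
Auslander--Buchsbaum formula for Gorenstein orders \cite[4.14]{IW}. Hirano's
recent treatment \cite[6.10]{Hi} also takes this route.
\item[(c)] The converse is deduced from the invariance of maximal modification
algebras under derived equivalence \cite[4.6, 4.8, 4.17]{IW}. This uses singular
Calabi--Yau algebras, together with theorems of Auslander--Goldman, Rickard,
Rouquier--Zimmermann and Buchweitz.
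\end{itemize}
Below, all three are replaced by the single equivalence \ref{key}. Apart from
this we need only basic facts on depth, reflexive modules and classical tilting
modules, which are collected in \S\ref{prelim}.

The paper \cite{IW} has a second, independent main theorem, namely
Auslander--Reiten (=AR) duality for non-isolated singularities. We prove this
too. No result of \cite{IW} is used in either proof.

\subsection{Auslander--Reiten Duality}\label{ARintro}
Let $R$ be a CM ring with canonical module $\omega$, and suppose that it is
\emph{equi-codimensional} of dimension $d$, meaning that every maximal ideal has
height $d$. Let $\Lambda$ be an \emph{$R$-order}, that is, a module finite
$R$-algebra which is CM over $R$. Put
\[
\Sing_R\Lambda:=\{\p\in\Spec R:\gl\Lambda_\p>\hgt\p\},\qquad
D_i:=\Ext^{d-i}_R(-,\omega),
\]
and let $\tau:=\Hom_R(\Omega^d\Tr(-),\omega)$, where $\Tr$ is the
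Auslander--Bridger transpose. We write $\fl L$ for the largest $R$-submodule of
$L$ of finite length, and $\sHom$ for morphisms modulo those factoring through a
projective.

\begin{thm}[=\ref{AR}, \ref{ARcor}]\label{ARthmintro}
If $\dim\Sing_R\Lambda\le1$, then functorially in $X,Y\in\CM\Lambda$ we have
\begin{align*}
\fl\sHom_\Lambda(X,Y)&\cong D_0\bigl(\fl\Ext^1_\Lambda(Y,\tau X)\bigr),\\
\frac{\sHom_\Lambda(X,\Omega Y)}{\fl\sHom_\Lambda(X,\Omega Y)}&\cong
D_1\left(\frac{\Ext^1_\Lambda(Y,\tau X)}{\fl\Ext^1_\Lambda(Y,\tau X)}\right).
\end{align*}
\end{thm}

This is \cite[3.1]{IW}, and \ref{AR} is the more general form \cite[3.2]{IW}.
The original proof works through the minimal injective resolution of $\omega$.
Ono--Yoshino \cite{OY} treat commutative local rings using local cohomology in
the derived category, and Hanihara--Iyama \cite{HI} treat symmetric orders using
a spectral sequence. Like \cite{IW} and \cite{OY}, we compare
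$\Ext^1_\Lambda(Y,\tau X)$ with the modules $\Tor_i^\Lambda(\Tr X,Y)$, but we do
so using only long exact sequences of finitely generated modules. For this
theorem the gain over a spectral sequence argument is in the prerequisites, not
in the length.

\subsection{Maximal Modifications and Tilting}
Now let $R$ be a normal Gorenstein ring. The following notions are due to
\cite{IW}.

\begin{defin}
A reflexive $R$-module $M$ is \emph{modifying} if $\End_R(M)$ is CM. It is
\emph{maximal modifying (=MM)} if, in addition, every reflexive $X$ for which
$M\oplus X$ is modifying belongs to $\add M$. The endomorphism ring of an MM
module is a \emph{maximal modification algebra (=MMA)}.
\end{defin}

\begin{defin}
A finitely generated module $T$ over a ring $\Lambda$ is \emph{partial tilting}
if $\pd_\Lambda T\le1$ and $\Ext^1_\Lambda(T,T)=0$. It is \emph{tilting} if, in
addition, $\Lambda$ is the kernel of a surjection between two objects of
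$\add T$.
\end{defin}

For equi-codimensional $R$ of dimension three, the next statement is
\cite[1.19]{IW}.

\begin{thm}[=\ref{main}]\label{mainintro}
Suppose that $R$ is normal and Gorenstein with $\dim R\le3$. Let $M$ be an MM
module and put $\Lambda:=\End_R(M)$.\\
\textnormal{(1)} On isomorphism classes, $N\mapsto\Hom_R(M,N)$ gives bijections
\begin{align*}
\{\text{modifying $R$-modules}\}&\longrightarrow
\{\text{reflexive partial tilting $\Lambda$-modules}\},\\
\{\text{MM $R$-modules}\}&\longrightarrow
\{\text{reflexive tilting $\Lambda$-modules}\}.
\end{align*}
\textnormal{(2)} The modifying modules are exactly the direct summands of MM
modules.\\
\textnormal{(3)} Some MM module is CM and has $R$ as a direct summand.
\end{thm}

\begin{cor}[=\ref{derived}]
Any two MMAs of such a ring are derived equivalent.
\end{cor}

\subsection{The Self-Dual Complex}
As in \cite{IW}, which follows Geiss--Leclerc--Schr\"oer \cite[\S5]{GLS} at this
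point, we take a right $(\add M)$-approximation $B\to N$ and study its kernel
$A$. The difference is that we consider the whole endomorphism complex of
$A\to B$,
\[
\Hom_R(B,A)\xrightarrow{\ \delta\ }\End_R(A)\oplus\End_R(B)
\xrightarrow{\ \partial\ }\Hom_R(A,B).
\]
Its middle cohomology is $\End_R(N)$, and the trace pairing identifies
$\partial$ with the dual of $\delta$. Moreover $\Cok\delta$ is reflexive, so it
is the dual of $\Ker\partial$. The CM property therefore passes from
$\Ker\partial$ to $\Cok\delta$, and this gives the following.

\begin{prop}[=\ref{key}]
Let $R$ be a normal Gorenstein domain of any dimension, and suppose that
$\Hom_R(B,A)$ is CM. Then $N$ is modifying if and only if $A\oplus B$ is
modifying and $\partial$ is surjective.
\end{prop}

The forward implication does the work of both (a) and (b), and the backward
implication replaces (c). Dimension three is needed only to make the hypothesis
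automatic, so we also obtain a version of the first bijection in all dimensions
(\ref{anydim}).

The individual ingredients are familiar. Duality for Hom complexes of
projectives underlies the study of tilting complexes over symmetric and
Gorenstein algebras \cite{R2,AH,IR}. Here it is applied before $A$ is known to
lie in $\add M$. The exact sequences relating $\Ker\partial$ and $\Cok\delta$ are
modelled on the display of a monad in the theory of vector bundles \cite{BaH}.
The passage from partial tilting to tilting modules uses Bongartz completion
\cite{Bo}, as it does in \cite{IR,IW}.

\subsection{Conventions}
The ring $R$ is commutative and noetherian. Modules are finitely generated left
modules, except in the category $\Mod\Lambda$ of all modules. Maps are composed
from left to right, so that $fg$ is $f$ followed by $g$, and $\Hom_R(M,X)$ is a
left $\End_R(M)$-module. The summands of finite sums of copies of $M$ form
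$\add M$. We put $(-)^*:=\Hom_R(-,R)$. A module over a module finite $R$-algebra
$\Lambda$ is called reflexive, or CM, when it is so over $R$. These modules form
the categories $\refl\Lambda$ and $\CM\Lambda$.

\section{Preliminaries}\label{prelim}

Everything in this section is standard. For \S\ref{ARsection} only
\S\ref{depthsection} is needed.

\subsection{Depth and Canonical Duality}\label{depthsection}
An $R$-module $X$ is \emph{CM} if $\depth X_\p\ge\hgt\p$ for all primes $\p$,
where the zero module has infinite depth. For an exact sequence
$0\to X\to Y\to Z\to0$ over a local ring, the depth lemma \cite[1.2.9]{BH} states
that
\begin{gather*}
\depth X\ge\min\{\depth Y,\depth Z+1\},\qquad
\depth Y\ge\min\{\depth X,\depth Z\},\\
\depth Z\ge\min\{\depth X-1,\depth Y\}.
\end{gather*}
Thus $\CM R$ is closed under extensions and kernels of surjections, as well as
under summands. The next lemma is \cite[3.3.10, 3.5.11]{BH}, applied at each
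maximal ideal.

\begin{lemma}\label{canonical}
Let $R$ be CM with canonical module $\omega$, and put
$E^j:=\Ext^j_R(-,\omega)$.\\
\textnormal{(1)} $E^0$ is a duality on $\CM R$, and $E^j$ vanishes on $\CM R$ for
$j>0$. If $R$ is Gorenstein, this applies with $\omega=R$.\\
Suppose further that $R$ is equi-codimensional of dimension $d$.\\
\textnormal{(2)} $E^jL=0$ whenever $j>d$ or $j<d-\dim L$.\\
\textnormal{(3)} $D_0=E^d$ is a duality on the modules of finite length.\\
\textnormal{(4)} $D_1=E^{d-1}$ is a duality on the modules $L$ with $\dim L\le1$
and $\fl L=0$, and $E^d$ vanishes on these modules.
\end{lemma}

\subsection{Reflexive Modules and Traces}\label{reflsection}
Let $R$ be a normal domain with fraction field $K$. We use the following facts;
see \cite[1.4.1]{BH} and \cite[VII, \S4.2]{Bou}.
\begin{itemize}
\item A module $X$ is reflexive if and only if
$\depth X_\p\ge\min\{2,\hgt\p\}$ for all $\p$. In particular $\refl R$ is closed
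under kernels, extensions and $\Hom_R(-,-)$.
\item Reflexive modules are free at primes of height at most one. A map between
reflexive modules is bijective if it is bijective at all such primes.
\end{itemize}
For $X\in\refl R$ and $u\in\End_R(X)$, let $\tr(u)$ be the trace of
$u\otimes_RK$. It lies in $R_\p$ whenever $\hgt\p\le1$, and hence in $R$. Clearly
$\tr(uv)=\tr(vu)$ for maps $u\colon X\to Y$ and $v\colon Y\to X$ in $\refl R$.

\begin{lemma}[{cf.\ \cite[1.2]{RV}, \cite[2.4]{IR}}]\label{reflexive}
Let $R$ be a normal domain.\\
\textnormal{(1)} For $X,Y\in\refl R$, the pairing $(u,v)\mapsto\tr(uv)$ induces
$\Hom_R(X,Y)\cong\Hom_R(Y,X)^*$.\\
\textnormal{(2)} For $0\ne M\in\refl R$ and $\Lambda:=\End_R(M)$, the functor
$\F:=\Hom_R(M,-)$ is an equivalence $\refl R\to\refl\Lambda$, under which
$\add M$ corresponds to $\proj\Lambda$.
\end{lemma}
\begin{proof}
(1) Both sides are reflexive, so we may localize at a prime of height at most
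one. There $X$ and $Y$ are free, and we have the usual perfect pairing of
matrices.\\
(2) Put $\G:=(M\otimes_\Lambda-)^{**}$. For $X\in\refl R$ and
$T\in\refl\Lambda$, the natural maps $\G\F X\to X$ and $T\to\F\G T$ are maps of
reflexive modules. If $\hgt\p\le1$ then $M_\p$ is free and non-zero, so both are
bijective at $\p$ by Morita theory. Hence both are bijective. The last assertion
follows from $\F M=\Lambda$.
\end{proof}

\subsection{Tilting Modules}
We recall two classical facts \cite{Bo}. The proofs are included to show that no
Krull--Schmidt hypothesis is involved.

\begin{lemma}\label{tilting}
Let $T$ be a partial tilting module over a module finite $R$-algebra $\Lambda$.\\
\textnormal{(1)} There is an exact sequence $0\to\Lambda\to U\to T^n\to0$ with
$T\oplus U$ tilting.\\
\textnormal{(2)} If $T$ is tilting, then every $U$ for which $T\oplus U$ is
partial tilting lies in $\add T$.
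\end{lemma}
\begin{proof}
(1) Take the extension whose $n$ components generate $\Ext^1_\Lambda(T,\Lambda)$
over $R$. The connecting map $\Hom_\Lambda(T,T^n)\to\Ext^1_\Lambda(T,\Lambda)$ is
onto, so $\Ext^1_\Lambda(T,U)=0$. Now $\Ext^1_\Lambda(-,T\oplus U)$ vanishes on
$T$ and on $\Lambda$, hence on $U$. Also $\pd_\Lambda U\le1$.\\
(2) Choose an exact sequence $0\to\Lambda\to T_0\to T_1\to0$ with $T_i\in\add T$.
If $\Ext^1_\Lambda(T,X)=0$, then each map $\Lambda\to X$ extends to $T_0$, so $X$
is a quotient of a sum of copies of $T$. This applies to $U$, so generators of
the $R$-module $\Hom_\Lambda(T,U)$ give an exact sequence
$0\to X\to T^m\to U\to0$. By construction $\Ext^1_\Lambda(T,X)=0$, so $X$ is also
such a quotient. The functor $\Ext^1_\Lambda(U,-)$ is right exact and kills $T$.
It therefore kills $X$, and the sequence splits.
\end{proof}

\section{Auslander--Reiten Duality by Dimension Shifting}\label{ARsection}

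Let $R$, $\omega$, $d$ and $\Lambda$ be as in \S\ref{ARintro}, and keep the
notation $E^j=\Ext^j_R(-,\omega)$. We use Auslander's functorial isomorphism
$\Tor_1^\Lambda(\Tr X,Y)\cong\sHom_\Lambda(X,Y)$, valid for all finitely generated
$X$ and $Y$; see \cite{A} and \cite[3.9]{Y}.

\begin{thm}\label{AR}
Let $X,Y\in\CM\Lambda$, and suppose that $X_\p$ is projective over $\Lambda_\p$
whenever $\dim R/\p\ge2$. Then there is a functorial exact sequence
\begin{equation}\label{ARseq}
0\to E^d\,\sHom_\Lambda(X,Y)\to\Ext^1_\Lambda(Y,\tau X)\to
E^{d-1}\,\sHom_\Lambda(X,\Omega Y)\to0,
\end{equation}
and it induces the two isomorphisms displayed in \ref{ARthmintro}.
\end{thm}
\begin{proof}
Put $T_0:=\Tr X$, and choose exact sequences $0\to T_{i+1}\to P_i\to T_i\to0$
with $P_i\in\proj\Lambda^{\rm op}$. Set
\[
K_i:=T_i\otimes_\Lambda Y,\qquad C_i:=P_i\otimes_\Lambda Y,\qquad
H_i:=\Tor_i^\Lambda(T_0,Y).
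\]
Then $C_i\in\CM R$, $H_1\cong\sHom_\Lambda(X,Y)$ and
$H_2\cong\sHom_\Lambda(X,\Omega Y)$. Since $T_0$ is projective at every prime at
which $X$ is, $\dim H_i\le1$ for $i\ge1$. Tensoring with $Y$ gives, for $i\ge1$,
exact sequences
\begin{equation}\label{two}
0\to H_i\to K_i\to B_i\to0,\qquad 0\to B_i\to C_{i-1}\to K_{i-1}\to0.
\end{equation}
By \ref{canonical}(2) and (1) respectively, these yield
\begin{equation}\label{shift}
E^jK_i\cong E^jB_i\quad(j\le d-2),\qquad
E^jB_i\cong E^{j+1}K_{i-1}\quad(j\ge1).
\end{equation}
The depth lemma shows that $T_d$ is CM, and $\tau X=E^0T_d$. The exact duality
$E^0$, followed by tensor-hom adjunction, gives
\begin{equation}\label{Q}
Q:=\Ext^1_\Lambda(Y,\tau X)\cong\Ext^1_{\Lambda^{\rm op}}(T_d,E^0Y)
\cong\Cok(E^0C_d\to E^0K_{d+1}).
\end{equation}

If $d=0$ then $E^0$ is exact, so $Q\cong E^0H_1$, which is \eqref{ARseq}. Let
$d\ge1$. Then $E^dB_i\cong E^{d+1}K_{i-1}=0$. Hence the first sequence in
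\eqref{two} gives $E^dK_1\cong E^dH_1$ for $i=1$, and for $i=2$ it gives an exact
sequence
\begin{equation}\label{last}
0\to E^{d-1}B_2\to E^{d-1}K_2\to E^{d-1}H_2\to0.
\end{equation}
When $d=1$, divide the first two terms by the image of $E^0C_1$. They become
$E^1K_1\cong E^1H_1$ and $Q$, as required. When $d\ge2$, the sequence
\eqref{last} is already \eqref{ARseq}, since \eqref{shift} and \eqref{Q} give
$E^{d-1}B_2\cong E^dK_1\cong E^dH_1$ and
\[
Q\cong\Cok(E^0C_d\to E^0B_{d+1})\cong E^1K_d\cong\cdots\cong E^{d-1}K_2.
\]
Morphisms in $X$ and $Y$ induce morphisms of all the sequences \eqref{two}, after
lifting to the projective resolutions. On $H_1$, $H_2$ and $Q$ the induced maps
are the usual ones, whichever lifts are chosen. Thus \eqref{ARseq} is functorial.

Finally, by \ref{canonical}(2) and (4), the long exact sequences associated with
$\fl H_i\subseteq H_i$ give $E^dH_1\cong D_0(\fl H_1)$ and
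$E^{d-1}H_2\cong D_1(H_2/\fl H_2)$. The former has finite length, and the latter
has no non-zero submodule of finite length. So \eqref{ARseq} identifies them with
$\fl Q$ and $Q/\fl Q$. Applying the dualities $D_0$ and $D_1$ finishes the proof.
\end{proof}

\begin{cor}\label{ARcor}
If $\dim\Sing_R\Lambda\le1$, then \ref{AR} applies to all $X,Y\in\CM\Lambda$.
\end{cor}
\begin{proof}
Suppose that $\dim R/\p\ge2$ and $X_\p\ne0$. Then $\gl\Lambda_\p\le\hgt\p$, and a
system of parameters of $R_\p$ is an $X_\p$-regular sequence of length $\hgt\p$.
Factoring out each of its elements in turn raises the projective dimension by
one, by the long exact sequence of Ext and Nakayama's lemma. Hence $X_\p$ is
projective.
\end{proof}

\section{Modifying Modules and Tilting Modules}

\subsection{The Self-Dual Complex in Dimension $d$}
In this subsection $R$ is a normal Gorenstein domain of arbitrary dimension, and
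we abbreviate $[X,Y]:=\Hom_R(X,Y)$. Fix $M,N\in\refl R$ with $M\ne0$, and put
$\Lambda:=\End_R(M)$ and $\F:=[M,-]$.

Choose $n\ge1$ generators of the $\Lambda$-module $\F N$. They define a map
$g\colon B:=M^n\to N$. Let $f\colon A\to B$ be its kernel, so that $A$ is
reflexive. By construction,
\begin{equation}\label{approx}
0\to[X,A]\xrightarrow{\cdot f}[X,B]\xrightarrow{\cdot g}[X,N]\to0
\quad\text{is exact for all }X\in\add M.
\end{equation}
Consider the complex
\[
[B,A]\xrightarrow{\ \delta\ }W:=[A,A]\oplus[B,B]\xrightarrow{\ \partial\ }[A,B],
\]
where $\delta(h):=(fh,hf)$ and $\partial(a,b):=af-fb$. Since $f$ is injective, so
is $\delta$. Put $Z:=\Ker\partial$ and $V:=\Cok\delta$.

\begin{lemma}\label{complex}
With this notation, the following hold.\\
\textnormal{(1)} $Z/\Img\delta\cong[N,N]$.\\
\textnormal{(2)} The trace pairings identify $\delta^*$ with $\partial$, and
$V\cong Z^*$.\\
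\textnormal{(3)} If $A\in\add M$, then
$\Cok\partial\cong\Ext^1_\Lambda(\F N,\F N)$.
\end{lemma}
\begin{proof}
(1) A pair $(a,b)\in Z$ induces an endomorphism of $\Cok\F f=\F N$. By
\ref{reflexive}(2), there is thus a unique $c\in[N,N]$ with $bg=gc$. Every $c$
occurs: by \eqref{approx} we can solve $bg=gc$ for $b$, and then $fbg=0$ gives
$fb=af$ for some $a$. Finally $c=0$ if and only if $b=hf$ for some $h\in[B,A]$.
In that case $af=fhf$, so $(a,b)=\delta(h)$.\\
(2) By \ref{reflexive}(1) we have $[A,B]\cong[B,A]^*$, and the form
$\langle(a,b),(a',b')\rangle:=\tr(aa')-\tr(bb')$ gives $W\cong W^*$. The equality
\[
\langle\delta(h),(a,b)\rangle=\tr(fha)-\tr(hfb)=\tr\bigl(h(af-fb)\bigr)
\]
says that $\delta^*=\partial$. In particular $V^*\cong Z$, so it remains to see
that $V$ is reflexive. The summand $[A,A]$ of $W$ meets $\Img\delta$ in zero,
since $hf=0$ forces $h=0$. So it embeds in $V$, with quotient $[B,B]/[B,A]f$. By
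\eqref{approx} this gives an exact sequence
\[
0\to[A,A]\to V\to[B,N]\to0.
\]
The outer terms are reflexive, hence so is $V$.\\
(3) In this case $0\to\F A\to\F B\to\F N\to0$ is a projective resolution, so
$\Ext^1_\Lambda(\F N,\F N)\cong[A,N]/f[B,N]$. By \eqref{approx}, composition with
$g$ maps $[A,B]$ onto $[A,N]$ with kernel $[A,A]f$, and it maps $f[B,B]$ onto
$f[B,N]$. Therefore
$[A,N]/f[B,N]\cong[A,B]/([A,A]f+f[B,B])=\Cok\partial$.
\end{proof}

The next result is the heart of the argument.

\begin{prop}\label{key}
Suppose that $[B,A]\in\CM R$. Then $N$ is modifying if and only if $A\oplus B$ is
modifying and $\partial$ is surjective.
\end{prop}
\begin{proof}
We use \ref{complex}(1)(2) and \ref{canonical}(1) throughout. Since
$[A,B]\cong[B,A]^*$ is CM, the module $A\oplus B$ is modifying precisely when $W$
is CM.\\
($\Rightarrow$) The module $Z$ is an extension of $[N,N]$ by $[B,A]$, so it is
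CM. Hence $V\cong Z^*$ is CM. The exact sequence
\[
0\to[B,A]\xrightarrow{\ \delta\ }W\to V\to0
\]
now shows that $W$ is CM. Since $\Ext^1_R(V,R)=0$, it also shows that
$\delta^*=\partial$ is surjective.\\
($\Leftarrow$) The module $Z$ is the kernel of the surjection $\partial$ between
CM modules, so it is CM. Hence $V\cong Z^*$ is CM. Now $\partial$ induces a
surjection $V\to[A,B]$ between CM modules, so its kernel
$Z/\Img\delta\cong[N,N]$ is CM.
\end{proof}

For an MM module $M$, the two conditions in \ref{key} become the two axioms for a
partial tilting module.

\begin{thm}\label{anydim}
Let $R$ be a normal Gorenstein domain, let $M$ be an MM module and let
$N\in\refl R$. Then $\F N$ is a partial tilting $\Lambda$-module if and only if
$N$ is modifying and
\begin{equation}\label{bound}
\depth(\F N)_\p\ge\hgt\p-1\quad\text{for all }\p\in\Spec R.
\end{equation}
\end{thm}
\begin{proof}
Note that $M\ne0$, because $R$ is modifying. In the exact sequence
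\[
0\to\F A\to\Lambda^n\to\F N\to0
\]
the middle term is CM. By the depth lemma, \eqref{bound} therefore holds if and
only if $\F A$ is CM. If $\F N$ is partial tilting then $\F A$ is projective, and
so CM. Thus in both directions we may assume that $[B,A]=(\F A)^n$ is CM.

Since $M$ is MM and $B=M^n$ with $n\ge1$, we have by \ref{reflexive}(2)
\[
A\oplus B\text{ is modifying}\iff A\in\add M\iff\pd_\Lambda\F N\le1.
\]
When these conditions hold, \ref{complex}(3) shows that $\partial$ is surjective
if and only if $\Ext^1_\Lambda(\F N,\F N)=0$. The theorem now follows from
\ref{key}.
\end{proof}

\begin{remark}
(1) Suppose instead that $N$ is modifying and $0\ne M\in\add N$. Then $\F B$ and
$\F N$ are CM, hence so is $\F A$, and \ref{key} shows that $A\oplus M$ is
modifying. Thus right mutation preserves modifying modules in every dimension. In
\cite[6.10(1)]{IW} this is deduced from a derived equivalence.\\
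(2) For other conditions under which $\Hom_R(M,N)$ gives a derived equivalence in
higher dimension, see \cite{IW2} for NCCRs, and \cite{En} for certain rings having
a three-dimensional isolated singularity as a quotient by a regular sequence.
\end{remark}

\subsection{Tilting and Derived Equivalence in Dimension $3$}
In dimension at most three the bound \eqref{bound} always holds, and we reach the
main theorem.

\begin{thm}\label{main}
Suppose that $R$ is normal and Gorenstein with $\dim R\le3$. Let $M$ be an MM
module, and put $\Lambda:=\End_R(M)$ and $\F:=\Hom_R(M,-)$.\\
\textnormal{(1)} Up to isomorphism, $\F$ maps the modifying modules bijectively
onto the reflexive partial tilting $\Lambda$-modules, and the MM modules
bijectively onto the reflexive tilting $\Lambda$-modules.\\
\textnormal{(2)} The modifying modules are exactly the direct summands of MM
modules.\\
\textnormal{(3)} Some MM module is CM and has $R$ as a direct summand.
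\end{thm}
\begin{proof}
The ring $R$ is a finite product of normal domains, and each notion in the
statement can be tested on the factors. So assume that $R$ is a domain. By
\ref{reflexive}(2), $\F$ is a bijection between the isomorphism classes in
$\refl R$ and those in $\refl\Lambda$.

For $N\in\refl R$ we have $\depth(\F N)_\p\ge\min\{2,\hgt\p\}\ge\hgt\p-1$ for all
$\p$. Hence \ref{anydim} gives the first bijection:
\begin{equation}\label{first}
N\text{ is modifying}\iff\F N\text{ is partial tilting}.
\end{equation}

Suppose that $\F N$ is tilting, so that $N$ is modifying. If $N\oplus X$ is
modifying, then $\F N\oplus\F X$ is partial tilting by \eqref{first}. Thus
$\F X\in\add\F N$ by \ref{tilting}(2), and so $X\in\add N$. This shows that $N$
is MM.

Next let $N$ be any modifying module. By \eqref{first} and \ref{tilting}(1) there
is an exact sequence $0\to\Lambda\to U\to(\F N)^m\to0$ with $\F N\oplus U$
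tilting. Being an extension of reflexive modules, $U$ is reflexive, so
$U\cong\F L$ for some $L\in\refl R$. By the previous paragraph $N\oplus L$ is MM.
Since summands of modifying modules are modifying, this proves (2).

If $N$ is itself MM, then $L\in\add N$. Thus $U\in\add\F N$, and $\F N$ is
tilting. This completes the proof of (1).

Finally, the choice $N=R$ gives an MM module $R\oplus L$. It is isomorphic to
$\Hom_R(R,R\oplus L)$, which is a summand of $\End_R(R\oplus L)$. Hence it is CM,
proving (3).
\end{proof}

Derived categories enter only now. We use the fact that a tilting
$\Lambda$-module $T$ gives an equivalence
$\RHom_\Lambda(T,-)\colon\D(\Mod\Lambda)\to\D(\Mod\End_\Lambda(T))$ \cite{R1}.
The following is \cite[1.16]{IW}, and is deduced as it is there.

\begin{cor}\label{derived}
In the situation of \ref{main}, let $N$ be modifying. Then
\[
\RHom_\Lambda(\F N,-)\colon\D(\Mod\End_R(M))\to\D(\Mod\End_R(N))
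\]
is the quotient functor of a recollement. It is an equivalence if $N$ is MM.
\end{cor}
\begin{proof}
If $N$ is MM, then $\F N$ is tilting by \ref{main}(1), and its endomorphism ring
is $\End_R(N)$ by \ref{reflexive}(2). In general, choose an MM module
$N\oplus L$, and let $e\in\Gamma:=\End_R(N\oplus L)$ be the projection onto $N$.
The functor in question is the equivalence given by $\F(N\oplus L)$, followed by
$e(-)\colon\D(\Mod\Gamma)\to\D(\Mod e\Gamma e)$. The latter has the fully
faithful left adjoint $\Gamma e\otimes^{\mathbf L}_{e\Gamma e}-$ and the fully
faithful right adjoint $\RHom_{e\Gamma e}(e\Gamma,-)$, which gives the
recollement.
\end{proof}

\begin{thebibliography}{GLS}

\bibitem[AH]{AH} H.~Abe and M.~Hoshino, \emph{Derived equivalences and Gorenstein
algebras}, J. Pure Appl. Algebra \textbf{211} (2007).

\bibitem[A]{A} M.~Auslander, \emph{Functors and morphisms determined by objects},
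Representation theory of algebras, Lecture Notes in Pure Appl. Math. \textbf{37},
Dekker, 1978, 1--244.

\bibitem[BaH]{BaH} W.~Barth and K.~Hulek, \emph{Monads and moduli of vector
bundles}, Manuscripta Math. \textbf{25} (1978), 323--347.

\bibitem[Bo]{Bo} K.~Bongartz, \emph{Tilted algebras}, Lecture Notes in Math.
\textbf{903}, Springer, 1981, 26--38.

\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Commutative algebra, Chapters 1--7},
Springer, 1989.

\bibitem[BH]{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised
edition, Cambridge University Press, 1998.

\bibitem[En]{En} I.~Enomoto, \emph{Non-commutative crepant resolutions and
stability conditions via reduction modulo regular sequences}, arXiv:2611.41485.

\bibitem[GLS]{GLS} C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Rigid modules over
preprojective algebras}, Invent. Math. \textbf{165} (2006), 589--632.

\bibitem[HI]{HI} N.~Hanihara and O.~Iyama, \emph{Enhanced Auslander--Reiten duality
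and Morita theorem for singularity categories}, arXiv:2209.14090.

\bibitem[Hi]{Hi} Y.~Hirano, \emph{Equivariant noncommutative crepant resolutions
and $G$-maximal modifying modules}, arXiv:2610.11708.

\bibitem[IR]{IR} O.~Iyama and I.~Reiten, \emph{Fomin--Zelevinsky mutation and
tilting modules over Calabi--Yau algebras}, Amer. J. Math. \textbf{130} (2008),
1087--1149.

\bibitem[IW]{IW} O.~Iyama and M.~Wemyss, \emph{Maximal modifications and
Auslander--Reiten duality for non-isolated singularities}, Invent. Math.
\textbf{197} (2014), 521--586; arXiv:1007.1296.

\bibitem[IW2]{IW2} O.~Iyama and M.~Wemyss, \emph{On the noncommutative
Bondal--Orlov conjecture}, J. Reine Angew. Math. \textbf{683} (2013), 119--128;
arXiv:1101.3642.

\bibitem[OY]{OY} M.~Ono and Y.~Yoshino, \emph{An Auslander--Reiten principle in
derived categories}, arXiv:1805.05676.

\bibitem[RV]{RV} I.~Reiten and M.~Van den Bergh, \emph{Two-dimensional tame and
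maximal orders of finite representation type}, Mem. Amer. Math. Soc. \textbf{80}
(1989).

\bibitem[R1]{R1} J.~Rickard, \emph{Morita theory for derived categories},
J. London Math. Soc. (2) \textbf{39} (1989), 436--456.

\bibitem[R2]{R2} J.~Rickard, \emph{Derived equivalences as derived functors},
J. London Math. Soc. (2) \textbf{43} (1991), 37--48.

\bibitem[V]{V} M.~Van den Bergh, \emph{Non-commutative crepant resolutions}, The
legacy of Niels Henrik Abel, Springer, 2004, 749--770.

\bibitem[Y]{Y} Y.~Yoshino, \emph{Cohen--Macaulay modules over Cohen--Macaulay
rings}, London Math. Soc. Lecture Note Series \textbf{146}, Cambridge University
Press, 1990.

\end{thebibliography}
\end{document}
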